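\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{example}[defi]{Example}
\newtheorem*{thmm}{Main Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
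\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\hq}{/\!/}
\newcommand{\su}{\subseteq}

\begin{document}

\title{Lie solvable cocommutative Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siciliano and Usefi determined the Lie solvable restricted enveloping algebras of characteristic 2. We extend their theorem to all cocommutative Hopf algebras, over any field. Along the way we determine the cocommutative Hopf algebras that satisfy a polynomial identity. As applications, we describe the Lie solvable smash products of restricted enveloping algebras and group algebras in characteristic 2, and we prove a conjecture of Kochetov.
\end{abstract}


\maketitle

\section{Introduction}

An associative algebra is called Lie solvable when the commutator $[x,y]=xy-yx$ makes it a solvable Lie algebra. This property is a multilinear polynomial identity (PI). Characteristic 2 is special for it, since the matrix algebra $M_n(\F)$ over a field $\F$ is Lie solvable precisely when $n=1$, or $n=2$ and $\F$ has characteristic 2.

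Lie solvable group algebras were classified by Passi, Passman and Sehgal \cite{PPS}. For the restricted enveloping algebra $u(L)$ of a restricted Lie algebra $L$, the problem was solved by Riley and Shalev \cite{RS} in odd characteristic. Siciliano and Usefi \cite{SU1} solved it in characteristic 2: after passing to the algebraic closure and factoring out a finite-dimensional 2-nilpotent restricted ideal, $L$ must belong to one of five families. The same authors later studied smash products of enveloping algebras with group algebras \cite{SU2}.

All of these algebras are cocommutative Hopf algebras. In positive characteristic there are many others, such as the distribution algebras of algebraic groups and of their higher Frobenius kernels, which are not generated by group-like and primitive elements. The proof in \cite{SU1} does not extend to them. It computes with elements of $L$, and it starts from the description of the PI algebras $u(L)$ due to Passman \cite{Pa2} and Petrogradsky \cite{Pe}, for which no general counterpart was available (see \cite[\S 3]{BW}). In this paper we settle the problem for the whole class.

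We need some terminology. Let $H$ be a cocommutative Hopf algebra of characteristic $p\geq 0$, with antipode $S$ and augmentation ideal $H^+$. The \emph{index} of a Hopf subalgebra $A$ is $\dim H/HA^+$. If $A$ is normal, $H\hq A$ denotes the Hopf algebra $H/HA^+$. The \emph{derived Hopf subalgebra} $H'$ is generated by the image of the commutator map
$$
\kappa:H\otimes H\to H,\qquad \kappa(a\otimes b)=\sum a_1b_1S(a_2)S(b_2).
$$
We call $H$ \emph{$p$-abelian} if $H'$ is finite-dimensional and local. For a group algebra this says that the commutator subgroup is a finite $p$-group. For $u(L)$ it says that $L'$ is finite-dimensional and $p$-nilpotent. For $p=0$ it says that $H$ is commutative.

\begin{thmm}
Let $H$ be a cocommutative Hopf algebra over a field $\F$ of characteristic $p\geq 0$, and put $\cH=H\otimes_{\F}\bar\F$, where $\bar\F$ is the algebraic closure of $\F$. Then $H$ is Lie solvable if and only if one of the following holds:
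\begin{enumerate}
\item[{\normalfont (i)}] $\cH$ is $p$-abelian;
\item[{\normalfont (ii)}] $p=2$ and $\cH$ has a 2-abelian Hopf subalgebra of index $2$;
\item[{\normalfont (iii)}] $p=2$ and $\cH$ has a finite-dimensional local normal Hopf subalgebra $N$ such that $\cH\hq N$ has a central Hopf subalgebra $Z$ of index $8$.
\end{enumerate}
If $H$ is Lie solvable and both {\normalfont (i)} and {\normalfont (ii)} fail, then $N$ and $Z$ can be chosen so that $(\cH\hq N)\hq Z\cong u(\fq)$, where $\fq$ is either $\pgl_2$ or the 3-dimensional abelian restricted Lie algebra with zero power map.
\end{thmm}

The Hopf subalgebra in (ii) need not be normal, and both possibilities for $\fq$ occur (Examples \ref{ex-normal} and \ref{ex-iii}). The theorem also simplifies the case $H=u(L)$, where the five families of \cite{SU1} become two (Corollary \ref{cor-smash}). Conditions (ii) and (iii) parallel a theorem of Amitsur \cite{A}: the irreducible complex representations of a finite group have degree at most 2 exactly when the group has an abelian subgroup of index at most 2 or is elementary abelian of order 8 modulo its center. An analogue of that theorem for group schemes of characteristic 2 is one step of our proof.

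The same methods give the missing PI theorem.

\begin{thm}\label{PI}
A cocommutative Hopf algebra $H$ over a field $\F$ of characteristic $p\geq 0$ satisfies a polynomial identity if and only if $H\otimes_{\F}\bar\F$ has a $p$-abelian Hopf subalgebra of finite index.
\end{thm}

This was known in characteristic zero (see \cite[\S 3]{BW}), for group algebras \cite{Pa1}, for restricted enveloping algebras \cite{Pa2,Pe}, for their smash products \cite{BP}, and for reduced hyperalgebras \cite{K}. The case of an arbitrary connected Hopf algebra is described as largely open in \cite{BW}. In the last section we deduce from Theorem \ref{PI} a conjecture of Kochetov \cite{K} on smash products.

Our overall plan in Section \ref{sec-fin} follows the $\Delta$-methods of Passman \cite{Pa1,Pa2}, with points of a formal group taking the place of group elements. None of the classification theorems just mentioned is used in the proofs.

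\section{Preliminary results and notation}

Every PI algebra satisfies a multilinear identity, and multilinear identities survive extension of scalars. So in Sections 2--5 we work over an algebraically closed field $k$ of characteristic $p\geq 0$. Coalgebras and Hopf algebras are cocommutative, except for those that arise as duals.

Throughout, $H$ is a Hopf algebra, $\Gamma$ is its group of group-like elements and $H^0$ is its irreducible component containing 1. Thus $H=H^0\# k\Gamma$ by \cite[\S 5.6]{M}. The adjoint action is $h\cdot a=\sum h_1aS(h_2)$. For a module $M$, we write $M_\fin$ for the sum of its finite-dimensional submodules; $H_\fin$ refers to the adjoint action. The largest Hopf subalgebra acting on $M$ through the counit is normal. We call it the \emph{kernel} of $M$, and call the action \emph{faithful} if the kernel is $k$. For $\psi\in H^*$ we put $\psi\rightharpoonup h=\sum h_1\psi(h_2)$.

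\begin{thm}\label{hopf}
Let $A$ be a Hopf subalgebra of $H$.
\begin{enumerate}
\item[{\normalfont (i)}] {\normalfont \cite{R}} $H$ is free as a left and as a right $A$-module, of rank the index of $A$.
\item[{\normalfont (ii)}] {\normalfont \cite{Ne}} The map $A\mapsto HA^+$ is a bijection from the Hopf subalgebras onto the left ideals that are coideals, and $A$ is the algebra of coinvariants of $H\to H/HA^+$. For normal $A$, the Hopf subalgebras of $H\hq A$ correspond to those of $H$ containing $A$.
\item[{\normalfont (iii)}] {\normalfont \cite[Theorem 8.3.3]{M}} If $A$ is normal of finite index, then $\End(H_A)$ is spanned by the maps $a\mapsto h(\varphi\rightharpoonup a)$, with $h\in H$ and $\varphi\in(H\hq A)^*$.
\item[{\normalfont (iv)}] {\normalfont \cite[Theorem 1]{KLNY}} $H_\fin$ is a normal Hopf subalgebra of $H$.
\end{enumerate}
\end{thm}

An algebra is \emph{affine} if it is finitely generated. For the next theorem see \cite[Chapter 13]{MR} and \cite{Br}.

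\begin{thm}\label{affinePI}
Let $R$ be a $k$-algebra satisfying an identity of degree $d$. Then every simple $R$-module has dimension at most $d/2$ over its endomorphism ring. If $R$ is affine, then its simple modules are finite-dimensional over $k$ and its Jacobson radical is nilpotent.
\end{thm}

We shall compute with points. Let $X$ be a coalgebra and $R=X^*$. For a vector space $M$, put $M_R=\Hom(X,M)$. This is an $R$-module under convolution, and it equals $M\otimes R$ if $M$ or $X$ is finite-dimensional. Likewise $H_R$ is an $R$-algebra. It satisfies the multilinear identities of $H$, and it acts on $M_R$ when $M$ is an $H$-module.

A \emph{point} of $H$ over $X$ is a coalgebra map $g:X\to H$, viewed in $H_R$. It is \emph{finite} if $\dim X<\infty$. The points over $X$ form a group, with $g^{-1}=S\circ g$, and the adjoint action reads $g\cdot u=gug^{-1}$. A point over $X$ is also regarded as a point over $X\otimes X_1$, for any coalgebra $X_1$. For $\psi\in H^*$ we write $\psi(g)=\psi\circ g\in R$, so that $\psi\rightharpoonup g=\psi(g)g$. If $Y$ is a subcoalgebra of $H$, let $I(g\in Y)$ be the ideal of $R$ generated by all $\psi(g)$ with $\psi(Y)=0$. Then
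\begin{equation}\label{ann}
r\,I(g\in Y)=0\iff rg\in Y_R\qquad (r\in R).
\end{equation}

Note that $[H,H]H=(H')^+H$, and that every Hopf subalgebra containing $H'$ is normal. We call $H$ \emph{affine-by-commutative} if $H'$ lies in an affine Hopf subalgebra of $H$.

\begin{lem}\label{nilp}
If $H^+$ is nilpotent, then $H$ is finite-dimensional and local.
\end{lem}
\Proof Every affine Hopf subalgebra of $H$ is finite-dimensional. Let $K_1\subsetneq K_2$ be two of them, and let $0\neq w\in K_1$. By freeness $\dim wK_2\geq 2$, so $wK_2^+\neq 0$. Hence a strictly increasing chain of length $n$ gives $(H^+)^n\neq 0$. Such chains therefore have bounded length, and the lemma follows. \qed

In particular, $H$ is $p$-abelian if and only if $[H,H]H$ is nilpotent.

\begin{lem}\label{radical}
Let $H$ be PI, let $K$ be an affine Hopf subalgebra containing $H'$, and let $A$ be a Hopf subalgebra of $K$. If $A^+$ acts nilpotently on every finite-dimensional simple $H$-module, then $A$ is finite-dimensional and local.
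\end{lem}
\Proof It suffices to embed each simple $K$-module $V_0$ in a finite-dimensional simple $H$-module. For then, by Theorem \ref{affinePI}, a power of $A^+$ lies in the nilpotent radical of $K$, and Lemma \ref{nilp} applies.

Consider the pairs $(K_1,V)$, where $K_1\supseteq K$ is a Hopf subalgebra and $V\supseteq V_0$ is a finite-dimensional simple $K_1$-module. The dimensions of the $V$ are bounded, so Zorn's Lemma gives a maximal pair $(K_1,V)$. Suppose $K_1\neq H$. Choose a finite-dimensional $S$-stable subcoalgebra $X\not\su K_1$ containing 1, and let $K_2$ be generated by $K_1$ and $X$. The module $K_2\otimes_{K_1}V$ is nonzero and cyclic, so it has a simple quotient $W$, and $W$ contains $V$.

As $K_1$ is normal, $K_1X\su XK_1$. Thus $W$ is the union of the finite-dimensional $K_1$-submodules $X^nV$. By Theorem \ref{affinePI}, one of them spans $W$ over $\End_{K_2}W$. So $K_1$ acts on $W$ through a finite-dimensional algebra, and $K_2$ acts through an affine one. Hence $\dim W<\infty$, contradicting maximality. \qed

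\section{The locally finite part}\label{sec-fin}

Here we show that, if $H$ is PI, then $H_\fin$ has finite index and is affine-by-commutative. The first lemma is a linear version of the separation lemma of P.~M.~Neumann \cite{Neu}.

\begin{lem}\label{sep}
Let $V$ and $W$ be finite-dimensional subspaces of a $k\Gamma$-module $M$. Then $\gamma V\cap W\su M_\fin$ for some $\gamma\in\Gamma$.
\end{lem}
\Proof We use induction on $\dim V$, and may assume $V\not\su M_\fin$. Write $V=V_1\oplus kv$ with $V\cap M_\fin\su V_1$, and enlarge $W$ so that it contains $\Gamma(V\cap M_\fin)$. As $\dim W<\infty$, there is a finite set $\Phi\su\Gamma$ containing 1 such that $\Phi w\su W$ implies $w\in M_\fin$. By induction, choose $\gamma$ with
$$
\gamma V_1\cap\sum_{s\in\Phi}s^{-1}W\su M_\fin.
$$
Suppose that the lemma fails. Then for each $s\in\Phi$ there is $v_s\in V\setminus M_\fin$ with $s\gamma v_s\in W$. The choice of $\gamma$ forces $v_s\notin V_1$, so we may assume $v_s\in v+V_1$. It then also forces $v_s-v_1\in V\cap M_\fin$. Hence $s\gamma v_1\in W$ for every $s\in\Phi$, and so $v_1\in M_\fin$, a contradiction. \qed

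\begin{lem}\label{generic}
Let $x:H^0\to H$ be the inclusion and put $\cO=(H^0)^*$. Let $V$ and $W$ be finite-dimensional subspaces of an $H$-module $M$. Then there is $\gamma\in\Gamma$ such that every $v\in V_\cO$ with $\gamma xv\in W_\cO$ lies in $(M_\fin)_\cO$.
\end{lem}
\Proof Let $M^0$ and $M^\Gamma$ be the locally finite parts of $M$ for $H^0$ and for $k\Gamma$. Since $\Gamma$ normalizes $H^0$, we have $M^0\cap M^\Gamma=M_\fin$.

Let $\cK$ be the $\cO$-module of those $v\in V_\cO$ for which $xv:H^0\to M$ has finite-dimensional image. Take $v\in\cK$, with image $U\su V$. For $y\in H^0$, define $v_y(h)=v(yh)$. Then
$$
(xv_y)(h)=\sum S(y_1)\,(xv)(y_2h),
$$
so $v_y\in\cK$. The values $v_y(1)$ span $U$, and $\cO$ is local. By Nakayama's Lemma the $v_y$ generate $U\otimes\cO$. Thus $U\otimes 1\su\cK$, which means that $U\su M^0$.

The space $V_2=H^0(V\cap M^0)$ is finite-dimensional. By Lemma \ref{sep}, choose $\gamma$ with $\gamma V_2\cap W\su M^\Gamma$. If $\gamma xv\in W_\cO$, then $v\in\cK$, so $xv$ takes values in $V_2\cap\gamma^{-1}W\su M_\fin$. Hence $v=x^{-1}(xv)$ takes values in $M_\fin$ too. \qed

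\begin{prop}\label{index}
If $H$ is PI, then $H_\fin$ has finite index in $H$.
\end{prop}
\Proof Put $D=H_\fin$ and suppose that $Q=H\hq D$ is infinite-dimensional.

\smallskip\noindent{\bf Step 1.} \emph{For every $n$ there is a finite point $t:T\to H$ such that every product of $n$ ideals $I(at^{-1}b\in D)$, with $a,b\in\Gamma$, is nonzero.}

Such an ideal defines the condition $\bar t=\bar b\bar a$ in $Q$, so it is generated by the image of a maximal ideal of $Q^*$. It suffices to find a finite-dimensional subcoalgebra $\bar T$ of $Q$ such that no product of $n$ maximal ideals of $\bar T^*$ vanishes. We can then take for $T$ a finite-dimensional subcoalgebra of $H$ whose image contains $\bar T$.

If $Q$ has infinitely many group-like elements, let $\bar T$ be the span of $n+1$ of them. Otherwise $Q^0$ is infinite-dimensional, and its coradical filtration $(Q_j^0)$ does not terminate. Indeed, if the space of primitive elements is finite-dimensional then so is each $Q^0_j$, while a product of $j+1$ linearly independent primitive elements is never in $Q^0_j$. So we can take $\bar T\su Q^0$ with $\bar T\not\su Q^0_{n-1}$.

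\smallskip
Let $f_1$ be a multilinear identity of $H$ in which $x_1\cdots x_d$ has coefficient 1. Define $f_2,\ldots,f_d$ by
$$
f_i=x_if_{i+1}+\sum_{j=1}^J\alpha_ju_jx_iv_j,
$$
where $\alpha_j\in k$, the $u_j$ and $v_j$ are monomials in $x_{i+1},\ldots,x_d$, and $u_j\neq 1$. Thus $f_d=x_d$. Given points $g_i,\ldots,g_d$ over a common coalgebra, we use the same symbols for these polynomials and for their values. Put $\fd_i=\prod_uI(u\in D)$, where $u$ runs over the nonempty monomials in $x_i,\ldots,x_d$ without repeated variables.

\smallskip\noindent{\bf Step 2.} \emph{For each $i$ there is $N$ such that $\fd_i^Nf_i=0$ for all points $g_i,\ldots,g_d$.}

For $i=1$ take $N=0$. Assume the statement for some $i<d$. To prove it for $i+1$, it is enough to consider points $g_{i+1},\ldots,g_d$ over a finite-dimensional irreducible coalgebra $X$, so that $R=X^*$ is local. Let $\fc\su R$ be the ideal generated by the coefficients of $f_{i+1}\in H\otimes R$.

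Take $t:T\to H$ from Step 1, with $n$ equal to $N$ times the number of factors of $\fd_i$ that involve $x_i$. Let $x$ and $\cO$ be as in Lemma \ref{generic}, and put $R_1=R\otimes T^*\otimes\cO$. Choose finite-dimensional subcoalgebras $Y,V,W$ of $H$ such that, for all $j$,
$$
f_{i+1}\in Y_R,\qquad u_j\in V_R,\qquad t^{-1}Y_{R_1}v_j^{-1}t\su W_{R_1}.
$$
Let $\gamma$ be given by Lemma \ref{generic} for the adjoint module, and put $g_i=(t\gamma x)^{-1}$. Then
$$
\fd_i^N\Bigl(f_{i+1}+\sum_j\alpha_jw_j\Bigr)=0,\qquad\text{where } w_j=t(\gamma x\cdot u_j)t^{-1}v_j.
$$
Let $\psi_1,\ldots,\psi_J\in H^*$ vanish on $Y$. The operators $h\mapsto\psi_j(w_j)h-\psi_j\rightharpoonup h$ are $R_1$-linear and commute. The $j$th one kills the point $w_j$ and multiplies $f_{i+1}$ by $\psi_j(w_j)$. Applying all of them, we get
$$
\fc\,\fd_i^N\prod_jI(w_j\in Y)=0.
$$

Suppose that $r\in R_1$ annihilates $I(w_j\in Y)$. By \eqref{ann} we have $\gamma x\cdot(ru_j)\in W_{R_1}$. Apply Lemma \ref{generic} to the coordinates of $ru_j$ in a basis of $R\otimes T^*$. This gives $ru_j\in D_{R_1}$, so $r$ annihilates $I(u_j\in D)\supseteq\fd_{i+1}$. Replacing one factor at a time, we obtain $\fc\,\fd_i^N\fd_{i+1}^J=0$.

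Write $\fd_i=\fd_{i+1}\fe$, where $\fe$ collects the factors involving $x_i$. The ideal $\fc\,\fd_{i+1}^{N+J}$ of $R$ annihilates $\fe^N$. If this ideal were nonzero, it would contain a nonzero element killed by the maximal ideal of $R$. Then the image of $\fe^N$ under $R_1\to T^*$ would be zero. But this image is a product of $n$ ideals as in Step 1. Hence $\fd_{i+1}^{N+J}f_{i+1}=0$, as required.

\smallskip
For $i=d$, Step 2 says that $I(g\in D)^N=0$ for every point $g$. This contradicts Step 1. \qed

\begin{prop}\label{BFC}
If $H$ is PI and $H=H_\fin$, then $\kappa(H\otimes H)$ is finite-dimensional.
\end{prop}
\Proof Suppose not. Put $P=H\otimes H$ and let $x,y:P\to H$ be the two projections, so that $\kappa=xyx^{-1}y^{-1}$. Let $\cK$ be the set of $\varphi\in P^*$ for which $\varphi\kappa$ has finite-dimensional image. It is a proper ideal of $P^*$. Let $P^\circ$ be the finite dual of $P$.

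\smallskip\noindent{\bf Step 1.} \emph{Every $\varphi\in\cK\cap P^\circ$ satisfies $\varphi(1)=0$.}

For finite points $s,t$ of $H$ we have
$$
\kappa(sx,ty)=s(x\cdot t)\,\kappa(x,y)\,(y\cdot s^{-1})t^{-1}.
$$
The outer factors and their inverses have finite-dimensional image, because $H=H_\fin$. The map $\varphi(sx,ty)\kappa(sx,ty)$ has finite-dimensional image, and hence so does $\varphi(sx,ty)\kappa(x,y)$. Thus $\cK$ contains all translates $w\mapsto\varphi(zw)$ with $z\in P$. We can write $\Delta\varphi=\sum\varphi_1\otimes\varphi_2$ with each $\varphi_2$ such a translate. So $\varphi(1)1=\sum S(\varphi_1)\varphi_2\in\cK$, and $\varphi(1)=0$.

\smallskip\noindent{\bf Step 2.} \emph{Let $f$ be a multilinear identity of $H$, and let $f'$ be the sum of its terms in which $x_i$ precedes $x_j$. Then $f'$ is an identity of $H$.}

Let $g_1,\ldots,g_d$ be finite points over $X$, and put $R=X^*$. Evaluate $f$ at these points, with $g_i$ and $g_j$ replaced by $g_ix$ and $g_jy$. Moving $x$ and $y$ to the right of each monomial, we get $a\,xy+b\,yx=0$, that is, $a\kappa=-b$. Since $H=H_\fin$, both $a$ and $b$ lie in $W\otimes R\otimes P^\circ$ for some finite-dimensional subcoalgebra $W$ of $H$. The value of $a$ at $1\in P$ is $f'(g_1,\ldots,g_d)$. Applying $\Delta$ gives
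$$
\Delta(a)(1\otimes\kappa)=-\Delta(b)(\kappa^{-1}\otimes 1).
$$
The left side takes values in $W\otimes H$ and the right side in $H\otimes W$, so both take values in $W\otimes W$. Now apply the map $h\otimes h'\mapsto\sum h_1\otimes S(h_2)h'$. It follows that $a\otimes\kappa$ takes values in $W\otimes S(W)W$. So $\lambda(a)\in\cK\cap P^\circ$ for every linear form $\lambda$ on $W\otimes R$. By Step 1, $f'(g_1,\ldots,g_d)=0$.

\smallskip
Start with a multilinear identity in which $x_1\cdots x_d$ occurs, and apply Step 2 to the pairs $(1,2),(2,3),\ldots,(d-1,d)$ in turn. We find that $x_1\cdots x_d$ is an identity of $H$, which is absurd. \qed

\section{The affine-by-commutative case}

Until the end of Proposition \ref{amitsur} we assume that $p=2$ and that \emph{every finite-dimensional simple $H$-module has dimension at most 2}. The letters $V,W$ denote 2-dimensional simple modules.

The points of $H$ act on the projective line $\PP(V)$, and no $k$-point of $\PP(V)$ is fixed by all of them. By an \emph{invariant divisor} we mean an invariant subscheme of $\PP(V)$ of length 2. Distinct invariant divisors are disjoint. Let $\Sigma(V)$ be the set of Hopf subalgebras of index 2 that stabilize a line of $V$.

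If $\cD$ is an invariant divisor, the orbit map $H\to k[\cD]^*$ of a $k$-point of $\cD$ is a surjective map of $H$-modules and of coalgebras. By Theorem \ref{hopf}(ii), the stabilizer $A$ of this point belongs to $\Sigma(V)$, and $k[\cD]\cong(H/HA^+)^*$. If $\cD$ has two $k$-points, they have the same stabilizer. Conversely, every $A\in\Sigma(V)$ arises in this way, from the orbit of an $A$-stable line. We call $A$ \emph{\'etale} if $(H/HA^+)^*$ is reduced. We write $\theta_A$ for the character by which $H$ acts on $(H/HA^+)^*/k$.

\begin{lem}\label{meet}
For all $V$ and $W$ we have $\Sigma(V)\cap\Sigma(W)\neq\emptyset$.
\end{lem}
\Proof Let $M$ be a simple submodule of $V\otimes W$. If $\dim M=1$, then $\PP(W)\cong\PP(V^*)\cong\PP(V)$ equivariantly, so $\Sigma(V)=\Sigma(W)$.

Let $\dim M=2$. The line $\PP(M)$ does not lie on the Segre quadric $\PP(V)\times\PP(W)$, since an invariant ruling would give a fixed point in one factor. So it meets the quadric in an invariant divisor of $\PP(M)$. The stabilizer of a $k$-point of this divisor has index 2, and it fixes a point of $\PP(V)$ and a point of $\PP(W)$. It therefore belongs to $\Sigma(V)\cap\Sigma(W)$.

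It remains to prove that $\Sigma(V)\neq\emptyset$. Let $V^{[1]}\su S^2V$ be the submodule spanned by the squares. If it has a stable line $kv^2$, then the double point $2[v]$ is an invariant divisor. If it is simple, apply the above with $W=V^{[1]}$. We are done unless $\PP(V^{[1]})\cong\PP(V)$ equivariantly. In that case $[v]\mapsto[v^2]$ gives an equivariant inseparable map $\PP(V)\to\PP(V)$ of degree 2. Its fixed scheme is invariant and consists of three reduced points. So, in a suitable coordinate $\xi$, the action factors through the finite group $\mathrm{PGL}_2(\F_2)$, which preserves the divisor $\xi^2+\xi+1=0$. \qed

\begin{lem}\label{types}
If $|\Sigma(V)|\geq 2$, then $V$ is of one of the following types.
\begin{enumerate}
\item[{\normalfont (I)}] $H$ acts on $\PP(V)$ through the Frobenius kernel of $\mathrm{PGL}(V)$. No member $A$ of $\Sigma(V)$ is \'etale, and all have the same character $\theta_A=\theta$, with $\theta^2=1$.
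\item[{\normalfont (II)}] $\Sigma(V)=\{A,B\}$, neither member is \'etale, and $\theta_B=\theta_A^{-1}\neq\theta_A$.
\item[{\normalfont (III)}] $\Sigma(V)=\{A,B\}$, where $A$ is \'etale and $B$ is not. Moreover $\theta_A=\theta_B^2=1$, and $B$ is the kernel of $\theta_B$.
\end{enumerate}
\end{lem}
\Proof There are at least two invariant divisors.

\smallskip\noindent{\bf Case 1.} \emph{One of them is reduced.} Choose a coordinate $\xi$ so that it is $\{0,\infty\}$ and another one is $\xi^2+\lambda\xi+1=0$. Their common stabilizer consists of the maps $\xi\mapsto t\xi^{\pm1}$ with $t^2=1$ and $\lambda t=\lambda$. If $\lambda\neq 0$, this group fixes the point 1, which is impossible. So every invariant divisor other than $\{0,\infty\}$ is a double point, and $H$ acts through $\mu_2\times\mathbb Z/2$. Some element of $\Gamma$ interchanges $0$ and $\infty$. It acts as $\xi\mapsto\xi^{-1}$, whose only fixed point is 1. Hence there are exactly two invariant divisors. The stabilizer $B$ of the point 1 is defined by $t=1$, and $\theta_B=t$. This is type (III).

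\smallskip\noindent{\bf Case 2.} \emph{All of them are double points.} Put two of them at $0$ and $\infty$. The points of $H$ then act by matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $b^2=c^2=0$. Let $\delta=ad+bc$. Modulo $\xi^2$ we have
$$
\frac{a\xi+b}{c\xi+d}=\frac bd+\frac{\delta}{d^2}\,\xi.
$$
So, up to a common inversion, the two characters are $\delta/d^2$ and $\delta/a^2$. Their product is 1. The invariant double points correspond to the stable lines of $V^{[1]}$, on which the action is $\mathrm{diag}(a^2,d^2)$. If the characters $a^2$ and $d^2$ differ, there are exactly two such lines, and $V$ is of type (II). If they agree, the action on $V^{[1]}$ is scalar, and $V$ is of type (I). \qed

\begin{prop}\label{amitsur}
Let $Z$ be the largest Hopf subalgebra of $H$ that acts by scalars on every finite-dimensional simple module. Then one of the following holds:
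\begin{enumerate}
\item[{\normalfont (a)}] some Hopf subalgebra of index at most 2 stabilizes a line in every finite-dimensional simple $H$-module;
\item[{\normalfont (b)}] $H\hq Z\cong u(\fq)$, where $\fq$ is $\pgl_2$ or is 3-dimensional abelian with zero power map.
\end{enumerate}
\end{prop}
\Proof Assume that (a) fails. Then 2-dimensional simple modules exist, and the sets $\Sigma(V)$ have no common member. By Lemma \ref{meet} none of these sets is a singleton, so Lemma \ref{types} applies to every $V$.

\smallskip\noindent{\bf Step 1.} \emph{No module is of type (II).} Otherwise, by Lemma \ref{meet}, each $\Sigma(W)$ has a member $A$ with $\theta_A^2\neq 1$. So every $W$ is of type (II). A family of pairwise intersecting 2-element sets without a common member contains a triangle $\{A,B\},\{B,C\},\{A,C\}$. But then $\theta_A=\theta_B^{-1}=\theta_C$, a contradiction.

\smallskip\noindent{\bf Step 2.} \emph{No module is of type (III).} Suppose that $\Sigma(V)=\{A,B\}$ with $A$ \'etale. Choose $W_1$ and $W_2$ with $B\notin\Sigma(W_1)$ and $A\notin\Sigma(W_2)$. Then $A\in\Sigma(W_1)$, so $W_1$ is of type (III), say $\Sigma(W_1)=\{A,B_1\}$. Now $\Sigma(W_2)$ must contain both $B$ and $B_1$, so $W_2$ is of type (I) and $\theta_B=\theta_{B_1}$. Taking kernels gives $B=B_1$, a contradiction.

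\smallskip
Thus every $V$ is of type (I), and by Lemma \ref{meet} the character $\theta$ does not depend on $V$. The Hopf algebra $H\hq Z$ acts faithfully on the family of lines $\PP(V)$, through Frobenius kernels. So it has height at most one, and it equals $u(\fq)$ for a restricted Lie algebra $\fq$ (see \cite[\S 4.4]{G}).

Fix a basis of $V$. The map $\fq\to\pgl_2$ is given by three linear forms on $\fq$: the off-diagonal entries $b_V,c_V$ and the trace $\tau$. The trace is the differential of $\theta$, so it does not depend on $V$. All these forms together have zero common kernel. The members of $\Sigma(V)$ contain $Z$, so they correspond to hyperplanes of $\fq$, that is, to points of $\PP(\fq^*)$. Computing the stabilizer of $[s:t]\in\PP(V)$, we find
\begin{equation}\label{conic}
\Sigma(V)=\bigl\{[\,s^2c_V+st\,\tau+t^2b_V\,]\ :\ [s:t]\in\PP^1(k)\bigr\}.
\end{equation}
The form in brackets is never zero, as $V$ is simple. In particular, $b_V,c_V,\tau$ span a space of dimension at least 2.

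\smallskip\noindent{\bf Step 3.} \emph{If $\tau=0$, then (b) holds.} The sets $\Sigma(V)$ are lines that meet pairwise and have no common point. So they span a plane, and $\dim\fq=3$. The image of $\fq$ in each $\pgl(V)$ consists of off-diagonal matrices, so $\fq$ is abelian with zero power map.

\smallskip\noindent{\bf Step 4.} \emph{If $\tau\neq 0$, then $\fq\cong\pgl_2$.} Let $\pi_V$ be the projection of $\Sigma(V)$ from the point $[\tau]$. If $b_V,c_V,\tau$ are independent, then $\Sigma(V)$ is a conic missing $[\tau]$, and it projects bijectively onto the line $\pi_V$. Otherwise $\Sigma(V)$ is a line through $[\tau]$, and $\pi_V$ is a point. As $[\tau]$ is not a common member, at least one conic occurs. If all the conics project onto the same line, then by Lemma \ref{meet} every $\pi_V$ lies in this line. In that case $\dim\fq=3$ and $\fq\cong\pgl_2$.

So suppose that $V_1$ and $V_2$ give conics with $\pi_{V_1}\neq\pi_{V_2}$. These conics meet in a point $[\alpha]$, whose projection $\bar\alpha$ is the intersection of $\pi_{V_1}$ and $\pi_{V_2}$. Choose $V_3$ with $[\alpha]\notin\Sigma(V_3)$. If $\Sigma(V_3)$ were a line, its projection would lie on both $\pi_{V_1}$ and $\pi_{V_2}$, and the line would contain $[\alpha]$. So $\Sigma(V_3)$ is a conic.

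We claim that $\bar\alpha\notin\pi_{V_3}$. Otherwise pick $i\in\{1,2\}$ with $\pi_{V_i}\neq\pi_{V_3}$. A common point of $\Sigma(V_i)$ and $\Sigma(V_3)$ then lies over $\bar\alpha$, and so equals $[\alpha]$, a contradiction. Hence the three lines form a triangle.

Take $[\beta]\in\Sigma(V_1)\cap\Sigma(V_3)$ and $[\eta]\in\Sigma(V_2)\cap\Sigma(V_3)$. Then $\alpha,\beta,\eta,\tau$ are linearly independent. In suitable bases, the pairs $(c_V,b_V)$ for $V_1,V_2,V_3$ are
$$
(\alpha,\lambda_1\beta),\qquad(\alpha,\lambda_2\eta),\qquad(\beta,\lambda_3\eta),
$$
with nonzero scalars $\lambda_i$. Let $e_1,e_2$ and $e_1',e_2'$ be these bases of $V_1$ and $V_2$. Put
$$
M=\langle e_1\otimes e_1',\ e_2\otimes e_1'+e_1\otimes e_2'\rangle\su V_1\otimes V_2.
$$
The modules $V_1$ and $V_2$ have the same forms $c_V$ and $\tau$, and $p=2$. A direct computation therefore shows that $\PP(M)$ is stable under $\fq$, with trace $\tau$ and
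$$
(c_M,b_M)=(\alpha,\lambda_1\beta+\lambda_2\eta).
$$
So $M$ is an $H$-submodule. It is simple, since these three forms are independent. By \eqref{conic}, the only point of $\Sigma(M)$ not involving $\alpha$ is $[\lambda_1\beta+\lambda_2\eta]$. The only points of $\Sigma(V_3)$ not involving $\tau$ are $[\beta]$ and $[\eta]$. Hence $\Sigma(M)\cap\Sigma(V_3)=\emptyset$, contradicting Lemma \ref{meet}. \qed

We now drop the assumptions made at the start of this section.

\begin{lem}\label{nec-1}
Let $H$ be Lie solvable and affine-by-commutative. Then $H$ satisfies condition (i) or (ii) of the Main Theorem, or it satisfies (iii) with a quotient $u(\fq)$ as described there.
\end{lem}
\Proof Every finite-dimensional simple module has dimension 1, or at most 2 if $p=2$. If $p\neq 2$, Lemma \ref{radical} applied to $H'$ gives (i).

Let $p=2$ and apply Proposition \ref{amitsur}. In case (a), the Hopf subalgebra $A$ found there acts on each of these modules by triangular matrices, so $(A')^+$ acts nilpotently. By Lemma \ref{radical}, $A$ is 2-abelian. In case (b), let $N$ be the Hopf subalgebra generated by $\kappa(Z\otimes H)$. It is normal, lies in $H'$, and acts trivially on all finite-dimensional simple modules. So $N\su Z$, and $N$ is finite-dimensional and local by Lemma \ref{radical}. Finally, $Z\hq N$ is central in $H\hq N$, with quotient $u(\fq)$. \qed

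\section{Beyond the affine-by-commutative case}

We now show that, in the remaining case, the identities of $H$ pass to a matrix algebra. An ideal of a commutative ring is \emph{dense} if its annihilator is zero. Products of dense ideals are dense. We use McCoy's theorem \cite{Mc}: if a homogeneous linear system in $s$ unknowns over a commutative ring has only the trivial solution, then its $s\times s$ minors generate a dense ideal. The usual proof by Cramer's rule allows any number of equations.

\begin{lem}\label{free}
Let $Q$ be a finite-dimensional Hopf algebra and let $C$ be a commutative $Q$-module Hopf algebra. Suppose that every finite subset of $C$ lies in a $Q$-stable Hopf subalgebra $C_0$ such that $Q$ acts faithfully on $C\hq C_0$. Define $\delta:C\to Q^*\otimes C=\Hom(Q,C)$ by $\delta(a)(q)=S(q)\cdot a$. Then the algebra $\cS$ generated by $\delta(C)$ and $1\otimes C$ contains $Q^*\otimes\fa$ for some dense ideal $\fa$ of $C$.
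\end{lem}
\Proof Let $z$ be the identity map of $C$, viewed as a point. Given $C_0$ as in the statement, let $\bar z$ be the image of $z$ in $\bar C=C\hq C_0$, and let $\rho:C\to C\otimes\bar C$ be the coaction. Thus $\rho$ is an algebra map, $\rho(z)=z\otimes\bar z$, and $\rho(\omega)=\omega\otimes 1$ for $\omega\in C_0$.

\smallskip\noindent{\bf Step 1.} \emph{For a group-like element $\gamma\neq 1$ of $Q$, the ideal $\fb_\gamma$ generated by all $\gamma\cdot a-a$ is dense.}

Suppose that $\omega(\gamma\cdot z)=\omega z$, and choose $C_0$ containing $\omega$. Applying $\rho$ gives $\omega z\otimes(\gamma\cdot\bar z-\bar z)=0$. Since $z$ is invertible and $\gamma$ acts nontrivially on $\bar C$, we get $\omega=0$.

\smallskip\noindent{\bf Step 2.} \emph{Let $\partial_1,\ldots,\partial_s$ be a basis of the primitive elements of $Q$. The ideal $\fb$ generated by all $\det(\partial_i\cdot a_j)$, with $a_1,\ldots,a_s\in C$, is dense.}

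Suppose that $\sum\omega_i(\partial_i\cdot z)=0$, and choose $C_0$ containing the $\omega_i$. We have
$$
\rho(\partial_i\cdot z)=(\partial_i\cdot z)\otimes\bar z+z\otimes(\partial_i\cdot\bar z),
$$
and hence $\sum\omega_i\otimes(\partial_i\cdot\bar z)=0$. The $\partial_i$ act on $\bar C$ as linearly independent operators, so all $\omega_i$ vanish. Now apply McCoy's theorem. (If $s=0$, then $\fb=C$.)

\smallskip
Write $Q^*=\prod_\gamma\cO_\gamma$ as a product of local rings, indexed by the group-like elements of $Q$. Let $\fm_\gamma$ be their maximal ideals, and choose $n$ with all $\fm_\gamma^n=0$. For $\gamma\neq 1$, the element $\delta(a)-\gamma^{-1}\cdot a$ of $\cS$ vanishes modulo $\fm_\gamma$ and equals $a-\gamma^{-1}\cdot a$ modulo $\fm_1$. Multiply $n$ such elements for each $\gamma\neq1$. We see that the image of $\cS\cap(\cO_1\otimes C)$ modulo $\fm_1$ contains $\fb_0=\prod_{\gamma\neq1}\fb_\gamma^n$.

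Next, $\delta(a)-a$ vanishes modulo $\fm_1$, and its class in $(\fm_1/\fm_1^2)\otimes C\cong C^s$ is $(-\partial_i\cdot a)_i$. By Cramer's rule, the $C$-span of these classes contains $\fb C^s$. Taking products, we find that the image of $\cS\cap(\fm_1^j\otimes C)$ modulo $\fm_1^{j+1}$ contains $(\fm_1^j/\fm_1^{j+1})\otimes\fb_0\fb^j$. Descending induction on $j$ now gives
$$
\fm_1^j\otimes\prod_{l=j}^{n-1}\fb_0\fb^l\su\cS.
$$
In particular, $\cO_1\otimes\fa\su\cS$ for a dense ideal $\fa$. Finally, $\delta(\gamma\cdot a)(q)=\delta(a)(\gamma^{-1}q)$. So $\cS$ is stable under the translations by group-like elements, and these permute the $\cO_\gamma$ transitively. \qed

\begin{prop}\label{matrix}
Let $B$ be a normal affine-by-commutative Hopf subalgebra of $H$ of finite index $m$, with $m$ as small as possible. Let $V$ be a simple $B$-module of finite dimension $e$. Then every multilinear identity of $H$ is an identity of $M_{me}(k)$.
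\end{prop}
\Proof Put $Q=H\hq B$. Call a Hopf subalgebra $K$ \emph{admissible} if it is affine, normal in $H$, and $B'\su K\su B$. The adjoint action of $H$ on $B\hq B'$ factors through $Q$. So every affine Hopf subalgebra of $B\hq B'$ lies in an $H$-stable affine one. As $B$ is affine-by-commutative, it follows from Theorem \ref{hopf}(ii) that every finite subset of $B$ lies in an admissible $K$.

We claim that $Q$ acts faithfully on $B\hq K$ whenever $K$ is admissible. Let $B_1\supseteq B$ be the kernel of the $H$-module $B\hq K$. Then $B\hq K$ is central and of finite index in $B_1\hq K$, so the commutator map of $B_1\hq K$ has finite-dimensional image. Hence $B_1$ is affine-by-commutative. It is also normal, so $B_1=B$ by the choice of $m$. This proves the claim.

Let $E$ be the image of $B$ in the finite-dimensional algebra $\End(H\otimes_BV)$. The adjoint action of $H$ passes to $E$, and $V$ is an $E$-module. Choose an admissible $K$ that maps onto $E$, and put $C=B\hq K$. By the claim, Lemma \ref{free} applies to $C$. Consider the $H$-equivariant algebra map
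$$
\pi:B\to E\otimes C,\qquad b\mapsto\sum b_1\otimes\bar b_2.
$$
Its image contains $\pi(K)=E\otimes 1$. It therefore contains $1\otimes\bar b=\sum(S(b_1)\otimes 1)\pi(b_2)$ for every $b\in B$. So $\pi$ is surjective.

Let $B$ act on $V\otimes C$ through $\pi$, and put $W=H\otimes_B(V\otimes C)$. This is a free $C$-module of rank $me$. The algebra $Q^*\otimes C$ acts on it by
$$
(\varphi\otimes a)(h\otimes w)=(\varphi\rightharpoonup h)\otimes wa.
$$
By Theorem \ref{hopf}(iii), $HQ^*$ spans $\End(H_B)\cong M_m(B)$. Since $V$ is simple, $HQ^*$ spans $\End_CW$ over $C$.

Let $\mathcal T$ be the $C$-span of the image of $H$ in $\End_CW$. It is an algebra satisfying the multilinear identities of $H$. For $a\in C$, choose $b\in B$ with $\pi(b)=1\otimes a$. Then
$$
b(h\otimes w)=\sum h_1\otimes(S(h_2)\cdot b)w=\sum h_1\otimes w(S(h_2)\cdot a)=\delta(a)(h\otimes w).
$$
Thus $\mathcal T$ contains the image of $\cS$. By Lemma \ref{free}, it contains $\fa\End_CW\cong M_{me}(\fa)$ for a dense ideal $\fa$. As no power of $\fa$ is zero, a multilinear identity of $M_{me}(\fa)$ holds in $M_{me}(k)$. \qed

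\begin{lem}\label{nec-2}
Let $H$ be Lie solvable but not affine-by-commutative. Then $p=2$ and $H$ has a normal 2-abelian Hopf subalgebra of index 2.
\end{lem}
\Proof By Propositions \ref{index} and \ref{BFC}, $H_\fin$ is normal, affine-by-commutative and of finite index. So there is a Hopf subalgebra $B$ as in Proposition \ref{matrix}, and $m\geq 2$. If $e$ is the dimension of a finite-dimensional simple $B$-module, then $M_{me}(k)$ is Lie solvable. This forces $p=2$, $m=2$ and $e=1$. By Lemma \ref{radical}, $B'$ is finite-dimensional and local. \qed

\section{Proof of the Main Theorem}

The next two lemmas give the sufficiency of the conditions. In both, the ground field is still $k$.

\begin{lem}\label{suf-1}
If $H$ has a $p$-abelian Hopf subalgebra $A$ of finite index $m$, then $H$ is PI. If $m=1$ or $m=p=2$, then $H$ is Lie solvable.
\end{lem}
\Proof Since $H$ is a free right $A$-module, it embeds in $M_m(A)$. The ideal $J=(A')^+A$ is nilpotent and $A/J$ is commutative. So $M_m(J)$ is nilpotent, and $M_m(A/J)$ satisfies the multilinear identities of $M_m(k)$. \qed

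\begin{lem}\label{suf-2}
Let $p=2$ and let $N$ be a finite-dimensional local normal Hopf subalgebra of $H$. If $H\hq N$ has a central Hopf subalgebra $Z$ of index at most 8, then $H$ is Lie solvable.
\end{lem}
\Proof The ideal $HN^+$ is nilpotent, so we may assume $N=k$. Fix a $Z$-basis of $H$. Its structure constants and the coordinates of 1 generate an affine subalgebra $Z_0$ of $Z$. The $Z_0$-span $H_0$ of the basis is an affine PI algebra, and $H=ZH_0$.

On a simple $H_0$-module of dimension $e$, the algebra $Z_0$ acts by scalars, so $e^2\leq 8$ and $e\leq 2$. By Theorem \ref{affinePI}, $H_0$ modulo a nilpotent ideal embeds in a product of copies of $M_2(k)$. Hence $H_0$ is Lie solvable, and so is $H$. \qed

\emph{Proof of the Main Theorem.} The algebra $H$ is Lie solvable if and only if $\cH$ is. Necessity and the last assertion follow from Lemmas \ref{nec-1} and \ref{nec-2}. Sufficiency follows from Lemmas \ref{suf-1} and \ref{suf-2}. \qed

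\emph{Proof of Theorem \ref{PI}.} We may assume that $\F=k$. Sufficiency is part of Lemma \ref{suf-1}. For necessity, Propositions \ref{index} and \ref{BFC} allow us to replace $H$ by $H_\fin$ and assume that $X=\kappa(H\otimes H)$ is finite-dimensional. Choose a finite direct sum $W$ of finite-dimensional simple modules such that every element of $X$ annihilating $W$ annihilates all finite-dimensional simple modules.

Let $\cG$ be the smallest closed subgroup scheme of $\mathrm{GL}(W)$ through which the points of $H$ act. Then $k[\cG]\su H^*$ and $k[\cG\times\cG]\su(H\otimes H)^*$. The functions in $k[\cG]$ that vanish on $X$ form an ideal of finite codimension, and they pull back to zero under the commutator morphism $\cG\times\cG\to\cG$. So this morphism factors through a finite scheme. Consequently the smooth connected subgroup $\cG_0=(\cG^0)_{\mathrm{red}}$ is commutative.

The scheme $\cG/\cG_0$ is finite. By Theorem \ref{hopf}(ii), the stabilizer $A\su H$ of its base point has finite index. The points of $A$ act on $W$ through $\cG_0$. So, for $a\in\kappa(A\otimes A)$, the element $a-\varepsilon(a)1$ of $X$ annihilates $W$. Hence $(A')^+$ annihilates all finite-dimensional simple $H$-modules, and $A$ is $p$-abelian by Lemma \ref{radical}. \qed

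For group algebras and restricted enveloping algebras, the Hopf subalgebra in Theorem \ref{PI} can be taken to be normal. This is false in general.

\begin{example}\label{ex-normal}\normalfont
Let $p>0$. Let $L$ have the basis $x,y,z,z^{[p]},z^{[p]^2},\ldots$, where $z=[x,y]$ is central and $x^{[p]}=y^{[p]}=0$. The multiplicative group acts on $L$, with weights $1,-1,0$ on $x,y,z$. Let $T$ be its distribution algebra, so that $T^*\cong k[[t]]$, and put $H=u(L)\# T$. The Hopf subalgebra $k[z]\otimes T$ is commutative of index $p^2$, so $H$ is PI. As $z\in H'$, the algebra $H$ is not $p$-abelian.

Let $A$ be a normal Hopf subalgebra of finite index. Since $T^*$ is a domain, the image of $T$ in $H\hq A$ is $k$, and so $T\su A$. But $T$ has a primitive element $h$ with $[h,x]=x$ and $[h,y]=-y$. Hence $x,y\in A$, and $A=H$.

For $p=2$, the Hopf subalgebra generated by $x$, $z$ and $T$ has index 2, and its derived Hopf subalgebra is $u(kx)$. So $H$ is Lie solvable, although it satisfies neither (i), nor (iii), nor (ii) with a normal Hopf subalgebra.
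\end{example}

\begin{example}\label{ex-iii}\normalfont
Let $p=2$, and let $Z$ be spanned by central elements $z_1,z_2,z_3$ with $z_i^{[2]}=z_i$. Define $L_1=\langle x_1,x_2,x_3\rangle\oplus Z$ by $[x_i,x_j]=z_l$ for $\{i,j,l\}=\{1,2,3\}$ and $x_i^{[2]}=0$. Define $L_2=\langle x_1,x_2,y\rangle\oplus Z$ by
$$
[y,x_i]=x_i,\qquad[x_1,x_2]=z_3,\qquad x_i^{[2]}=z_i,\qquad y^{[2]}=y.
$$
These belong to families (ii) and (iii) of \cite{SU1}. The algebras $u(L_1)$ and $u(L_2)$ satisfy our condition (iii) with $N=k$, and they realize the two possibilities for $\fq$. In both Lie algebras, the commutator of two elements that are independent modulo $Z$ is not 2-nilpotent. So our conditions (i) and (ii) fail.
\end{example}

\section{Enveloping algebras and smash products}

Let a group $\Gamma$ act by automorphisms on a restricted Lie algebra $L$. We write $[\Gamma,L]$ for the span of the elements $\gamma(a)-a$.

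\begin{cor}\label{cor-smash}
Let $\F$ have characteristic 2 and put $\Lie=L\otimes_{\F}\bar\F$. Then $u(L)\#\F\Gamma$ is Lie solvable if and only if one of the following holds:
\begin{enumerate}
\item[{\normalfont (a)}] there are a subgroup $\Gamma_1$ of $\Gamma$ and a $\Gamma_1$-stable restricted subalgebra $M$ of $\Lie$, with $2^{\dim\Lie/M}|\Gamma:\Gamma_1|\leq 2$, such that $\Gamma_1'$ is a finite 2-group and $M'+[\Gamma_1,M]$ generates a finite-dimensional 2-nilpotent restricted ideal of $M$;
\item[{\normalfont (b)}] $\Gamma'$ is a finite 2-group, and $\Lie$ has a finite-dimensional 2-nilpotent restricted ideal $I\supseteq[\Gamma,\Lie]$ such that the center of $\Lie/I$ has codimension at most 3.
\end{enumerate}
In particular, $u(L)$ is Lie solvable if and only if $\Lie$ has a 2-abelian restricted subalgebra of codimension at most 1, or the center of $\Lie/I$ has codimension at most 3 for some finite-dimensional 2-nilpotent restricted ideal $I$.
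\end{cor}
\Proof The Hopf subalgebras of $u(\Lie)\#\bar\F\Gamma$ are the algebras $A=u(M)\#\bar\F\Gamma_1$ with $M$ stable under $\Gamma_1$. The index of $A$ is $2^{\dim\Lie/M}|\Gamma:\Gamma_1|$. Moreover $A'=u(P)\#\bar\F\Gamma_1'$, where $P$ is the restricted ideal of $M$ generated by $M'+[\Gamma_1,M]$. So (a) is equivalent to (i) or (ii) of the Main Theorem.

If the smash product is Lie solvable and (a) fails, then (iii) holds with a connected quotient $u(\fq)$. So the image of $\Gamma$ is central modulo $N$, and (b) holds with $I=N\cap\Lie$. Conversely, if (b) holds, apply Lemma \ref{suf-2} with $N=u(I)\#\bar\F\Gamma'$. \qed

Let us compare this with the five families of \cite{SU1}, in the notation used there. Families (ii) and (iii) fall under (b), and family (i) falls under (a). Families (iv) and (v) also fall under (a), with a subalgebra that need not be an ideal. In (iv) it is spanned by the center, $y$ and the elements $h$. In (v) it is spanned by the center, $x+y$ and the elements $h+[x,h]$. In fact this change of basis turns (v) into (iv).

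We end with the conjecture of Kochetov \cite{K}, in the form recorded in \cite[\S 3]{BW}. It was proved in \cite{K} for coradically graded $K$.

\begin{cor}
Let $\F$ be a perfect field of characteristic $p>0$, and let $K$ be a connected cocommutative Hopf algebra such that $K^*$ is reduced. Let $\Gamma$ act on $K$ by Hopf algebra automorphisms. Then $K\#\F\Gamma$ is PI if and only if $K$ is commutative and $\Gamma$ has a normal subgroup of finite index that acts trivially on $K$ and whose commutator subgroup is a finite $p$-group.
\end{cor}
\Proof Sufficiency follows from Theorem \ref{PI}. For necessity, note that $K^*$ is reduced exactly when the Verschiebung of $K$ is surjective. This property passes to $K\otimes_{\F}\bar\F$ and to $K\otimes K$. So we may assume that $\F$ is algebraically closed, and that $K^*$ and $(K\otimes K)^*$ are reduced local rings. Hence a coalgebra map from $K$ or from $K\otimes K$ to a finite-dimensional coalgebra has 1-dimensional image.

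By Theorem \ref{PI}, there is a $p$-abelian Hopf subalgebra $A=A^0\#\F\Gamma_1$ of finite index. We apply the preceding remark three times. The map $K\to K/K(A^0)^+$ shows that $A^0=K$. The map $\kappa:K\otimes K\to A'$ shows that $K$ is commutative. For $\gamma\in\Gamma_1$, the map $K\to A'$ given by $a\mapsto\kappa(\gamma\otimes a)$ shows that $\gamma$ acts trivially on $K$. Finally, $\Gamma_1$ has finite index, and $\Gamma_1'$ is a finite $p$-group because $\F\Gamma_1'\su A'$. The core of $\Gamma_1$ in $\Gamma$ is the required subgroup. \qed

\end{document}
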